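\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\ex}{ex}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sep}{\langle\alpha,\beta\rangle}

\begin{document}

\title[Generating sequences and connectedness]{Generating sequences and
connectedness in the real spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
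Let $\alpha$ and $\beta$ be points of the real spectrum of
$\RR[x_1,\dots,x_n]$ whose separating ideal has height $n$. From the
part of a generating sequence of $\alpha$ which lies outside this ideal
we obtain a nonnegative integer, the excess. We prove that the
Connectedness conjecture of Lucas, Madden, Schaub and Spivakovsky, and
hence the local Pierce--Birkhoff conjecture, holds in excess zero, and
that connectedness can fail in excess one. The excess is zero for all
complete intersection valuations, of any dimension and complexity. In
three variables we prove the conjecture for a further class of pairs, on
whose excess no bound is imposed. We do not settle the Pierce--Birkhoff
conjecture in three variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=\RR[x_1,\dots,x_n]$ and let $\mm=(x_1,\dots,x_n)$. We denote the
real spectrum of $A$ by $\Sper A$, and the constructible subset attached
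to a semialgebraic set $S\subset\RR^n$ by $\widetilde S$. Our reference
for these notions is \cite{BCR}.

The Pierce--Birkhoff conjecture \cite{BP,HI} asks whether every continuous
function on $\RR^n$ which is polynomial on each member of a finite
semialgebraic partition is a maximum of minima of finitely many
polynomials. Mah\'e \cite{Mahe} proved it for $n\le2$, and Lai and Lim
\cite{LL} proved it for partitions by hyperplanes. Lai, Lim and Ren
\cite{LLR} recently gave a counterexample for $n=30$, and they report
others for $n$ as small as $5$. This leaves the low dimensions, and in
every dimension the problem of locating the obstruction.

By a theorem of Madden \cite{Madden} the obstruction lives on pairs of
points $\alpha,\beta\in\Sper A$. Their \emph{separating ideal} $\sep$ is
generated by all $g\in A$ with $g(\alpha)\ge0$ and $g(\beta)\le0$. A
piecewise polynomial function $f$ is a maximum of minima of polynomials
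if and only if its polynomial pieces at $\alpha$ and at $\beta$ are
congruent modulo $\sep$ for all $\alpha,\beta$. If this congruence holds
for every $f$, one says that the \emph{local Pierce--Birkhoff conjecture}
holds at $(\alpha,\beta)$. Lucas, Madden, Schaub and Spivakovsky
\cite{LMSS1} showed that it follows from their \emph{Connectedness
conjecture} at $(\alpha,\beta)$: for all $g_1,\dots,g_s\in A\setminus\sep$,
the points $\alpha$ and $\beta$ lie in the same connected component of
$\Sper A\setminus\{g_1\cdots g_s=0\}$.

Their approach uses generating sequences, or approximate roots, of the
valuation of $\alpha$ \cite{Spi,LMSS2}. When $\sep$ has height $n$,
Lucas, Schaub and Spivakovsky \cite{LSS} define the \emph{complexity} of
the pair. Roughly, it is the number of successive layers of approximate
roots needed to generate the valuation ideals which contain $\sep$. The
Connectedness conjecture is known in dimension two \cite{LMSS2}, in
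complexity zero \cite{LMSS1}, and when $\sep$ has height at most two
\cite{LSS}. In dimension three it is also known in complexity one, and
when $\sep$ contains a regular parameter \cite{LSS}.

We treat pairs of arbitrary complexity. In Section \ref{statement} we
attach to $\alpha$ its chain of valuation ideals
$A=I_0\supset I_1\supset\cdots$, ideals $M_N\subset I_N$ of decomposable
elements, and integers $\ex_N(\alpha)\ge0$, which we call the excess. Our
main theorem is the following.

\begin{theorem}[Theorems \ref{zero}, \ref{three} and \ref{one}]\label{main}
Let $\alpha,\beta\in\Sper A$ with $\sqrt{\sep}=\mm$, where $\alpha$ is
not the origin, and let $N$ be the index with $\sep=I_N$. The
Connectedness conjecture and the local Pierce--Birkhoff conjecture hold
at $(\alpha,\beta)$ in each of the following cases.
\begin{itemize}
\item[(1)] $\ex_N(\alpha)=0$.
\item[(2)] $n=3$, and for some $m$ with $1\le m\le N$ we have
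$\ex_m(\alpha)=0$ and $\sep\not\subset M_m$.
\end{itemize}
On the other hand, for $n=12$ there are $\alpha$, $\beta$ and $N$ with
$\ex_N(\alpha)=1$ and $\sep\subset I_N$, such that finitely many
polynomials outside $I_N$ disconnect $\alpha$ from $\beta$.
\end{theorem}

Condition (1) holds in complexity zero. It holds for every $N$ when the
value semigroup of $\alpha$ is a complete intersection, and also when its
relations have the triangular shape familiar from plane valuations
(Corollary \ref{ci}). Condition (2) with $m=1$ says that $\sep$ contains a
regular parameter. For larger $m$ it allows an approximate root in place
of that parameter, and it imposes no condition on the later roots.

Theorem \ref{main} does not cover all pairs in three variables, so it
falls short of the Pierce--Birkhoff conjecture for $n=3$. Remark
\ref{remaining} records the pairs which are left.

The proof has four steps.
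\begin{enumerate}
\item[(1)] We follow generators and relations along the chain of
valuation ideals. This bounds the excess by the number of relations in
excess of their rank (Proposition \ref{count}).
\item[(2)] We embed $\RR^n$ by a generating sequence and impose only an
independent set of its relations. The resulting manifold is parametrized
by a convex set. In excess zero it has dimension $n$, and then all the
other relations hold on it (Proposition \ref{chart}).
\item[(3)] In case (2) we retract onto a surface defined by an element of
$\sep$. A disconnection there would give two real half-branches of a
curve whose multiplicity is too small to contain both (Lemmas
\ref{twopoints} and \ref{lech}).
\item[(4)] We build the example of excess one from a syzygy among the
minors of a $2\times3$ matrix.
\end{enumerate}

The use of convexity for monomial inequalities comes from \cite{LMSS1}.
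Regarding the equations of a generating sequence as a deformation of
binomials by terms of higher value is Teissier's point of view \cite{T}.
Step (4) borrows from \cite{LLR} the device of quadratic inequalities
which keep a polynomial of higher degree from vanishing.

\section{Statement of the results}\label{statement}

For $u,v$ in an ordered field containing $\RR$ we write $u\ll v$ if
$|u|<\eps v$ for every real $\eps>0$. A bounded element differs by an
infinitesimal from a unique real number, its \emph{standard part}.

Fix $\alpha\in\Sper A$, different from the origin, such that $x_k\ll1$ at
$\alpha$ for all $k$. Let $\nu$ be the valuation of the ordered field of
$\alpha$ whose ring consists of the bounded elements. Its residue field is
$\RR$. We regard $\nu$ as a function on $A$, infinite on the support of
$\alpha$. Put $I_0=A$ and
\[
\gamma_N=\min\nu(I_N),\qquad I_{N+1}=\{f\in A\mid \nu(f)>\gamma_N\}.
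\]
Then $I_1=\mm$ and $\mm^N\subset I_N$. Thus all $\gamma_N$ are finite, and
$\dim_\RR I_N/I_{N+1}=1$.

Let $N\ge1$. Consider those of $\gamma_1,\dots,\gamma_{N-1}$ which are not
sums of two positive values of elements of $A$. Choose polynomials
$Q_1,\dots,Q_r$, positive at $\alpha$, having these values in increasing
order. We write $r=r_N$ and call $Q_1,\dots,Q_r$ a \emph{generating
sequence below $\gamma_N$}. An exponent $a\in\NN^r$ is \emph{low} if
$\nu(Q^a)<\gamma_N$, and \emph{high} otherwise. There are finitely many
low exponents, and each $\gamma_i$ with $i<N$ is the value of a low
monomial.

\begin{definition}
Let $L_N\subset\QQ^r$ be the span of the vectors $a-b$, where $a$ and $b$
are low and $\nu(Q^a)=\nu(Q^b)$. Let
\[
M_N=\sum_{i,j\ge1,\ \gamma_i+\gamma_j\ge\gamma_N}I_iI_j\subset I_N .
\]
Put $\rho_N=r_N-\dim L_N$ and $p_N=\dim_\RR I_N/M_N$. The \emph{excess} of
$\alpha$ at $N$ is
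\[
\ex_N(\alpha)=\rho_N+p_N-n .
\]
\end{definition}

Here $\rho_N$ counts the monomials which are independent as far as the
values below $\gamma_N$ can tell. The number $p_N$ counts the approximate
roots which have been formed but still lie in $I_N$.

Let $U_N$ be the set of $\beta\in\Sper A$ at which every
$f\in A\setminus I_N$ has the same sign as at $\alpha$. We study the
following property of $\alpha$.
\begin{itemize}
\item[$(C_N)$] For all $g_1,\dots,g_s\in A\setminus I_N$, the set $U_N$
lies in one connected component of $\Sper A\setminus\{g_1\cdots g_s=0\}$.
\end{itemize}

Suppose that $\alpha,\beta$ are as in Theorem \ref{main}. The ideal $\sep$
is convex for $\alpha$ \cite{Madden}. Hence $x_k\ll1$ at $\alpha$ for all
$k$, and $\sep$ is a valuation ideal of $\nu$ of finite colength. So
$\sep=I_N$ for some $N$, and $\beta\in U_N$ by the definition of the
separating ideal. Therefore $(C_N)$ implies both conjectures at
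$(\alpha,\beta)$. Conversely, $\beta\in U_N$ implies $\sep\subset I_N$.
To prove Theorem \ref{main} we will establish $(C_N)$ in cases (1) and
(2), and give an example of excess one in which $(C_N)$ fails.

\section{Valuation ideals and their relations}

For each $i$ fix $f_i\in I_i\setminus I_{i+1}$, positive at $\alpha$, with
$f_0=1$.

\begin{lemma}\label{cell}
Let $h_1,\dots,h_s$ be generators of $I_N$ which include
$x_1^N,\dots,x_n^N$. A point $\beta$ belongs to $U_N$ if and only if at
$\beta$
\[
f_{N-1}\ll\dots\ll f_1\ll f_0
\quad\text{and}\quad h_\lambda\ll f_{N-1}\ \text{ for all }\lambda .
\]
If $\beta\in U_N$, $f\notin I_N$ and $\nu(g)>\nu(f)$, then $g\ll|f|$ at
$\beta$.
\end{lemma}

\begin{proof}
Let $f\notin I_N$ be positive at $\alpha$ and let $\nu(g)>\nu(f)$. The
polynomials $\eps f\pm g$ lie outside $I_N$ and are positive at $\alpha$.
This proves the last assertion and the necessity of the conditions.

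Conversely, the conditions make all $f_i$ with $i<N$ positive and all
$x_k$ infinitesimal. Hence every polynomial is bounded at $\beta$. Any
$f\notin I_N$ can be written as
$\sum_{i<N}c_if_i+\sum u_\lambda h_\lambda$, with $u_\lambda\in A$ and
real numbers $c_i$ not all zero. Its sign, at $\beta$ as at $\alpha$, is
that of the first nonzero $c_i$.
\end{proof}

\begin{lemma}\label{decomposable}
$M_N=\mm I_N+(Q^a\mid a\text{ is high})$.
\end{lemma}

\begin{proof}
For $i<N$ the vector space $I_i$ is spanned by $I_N$ and the low monomials
of value at least $\gamma_i$. This gives the inclusion $\subset$. For the
converse, $\mm I_N=I_1I_N\subset M_N$. Since each $Q_k$ is low, a high
monomial has the form $Q_kQ^{a'}$ with $a'\neq0$. If $a'$ is high, it lies
in $\mm I_N$. Otherwise it lies in $I_iI_j$, where $\gamma_i=\nu(Q_k)$ and
$\gamma_j=\nu(Q^{a'})$.
\end{proof}

Grade $\RR[X_1,\dots,X_r]$ by $\deg X_i=\nu(Q_i)$. Let $J_N$ be the ideal
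generated by the binomials $X^a-X^b$, where $a$ and $b$ are low and have
the same value. Let $k_N$ be the minimal number of generators of $J_N$.

\begin{proposition}\label{count}
For all $N\ge1$ we have $\ex_N(\alpha)\le k_N-\dim L_N$.
\end{proposition}

\begin{proof}
The assertion is that $r_N+p_N-k_N\le n$. For $N=1$ we have $r_1=k_1=0$
and $M_1=\mm^2$, so equality holds. We show that the left side does not
increase with $N$.

Let $s$ be the dimension of $\RR[X_1,\dots,X_{r_N}]/J_N$ in degree
$\gamma_N$. It is the number of classes of monomials of that degree under
the moves $X^{c+a}\mapsto X^{c+b}$, where $a\ne b$ are low and have the
same value. In such a move $\nu(Q^a)=\gamma_i$ and $\nu(Q^c)=\gamma_j$,
with $i,j\ge1$ and $\gamma_i+\gamma_j=\gamma_N$. For some real
$\lambda>0$ we have $Q^a-\lambda Q^b\in I_{i+1}$. Therefore
\[
Q^{c+a}-\lambda Q^{c+b}\in I_{i+1}I_j\subset M_{N+1}.
\]
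The ideal $M_{N+1}\subset M_N$ also contains $\mm I_N$ and all monomials
of value greater than $\gamma_N$. By Lemma \ref{decomposable} we get
$\dim M_N/M_{N+1}\le s$, and so
\[
p_{N+1}=\dim I_N/M_{N+1}-1\le p_N+s-1 .
\]
If $s=0$, then $\gamma_N$ is a new generator, so $r_{N+1}=r_N+1$ and
$k_{N+1}=k_N$. If $s\ge1$, then $r_{N+1}=r_N$ and $k_{N+1}=k_N+s-1$. In
both cases $r_{N+1}+p_{N+1}-k_{N+1}\le r_N+p_N-k_N$.
\end{proof}

\section{Construction of the chart}\label{charts}

In this section $N$ is fixed and we write $\rho=\rho_N$, $p=p_N$ and
$l=\dim L_N$. Choose $P_1,\dots,P_p\in I_N$ whose classes form a basis of
$I_N/M_N$. Let $\mathcal H$ be the finite set of minimal high exponents.

By Lemma \ref{decomposable} and Nakayama's lemma, the $P_k$ and the $Q^a$
with $a\in\mathcal H$ generate $I_NA_\mm$. Hence every $f\in A$ has an
expansion
\begin{equation}\label{expansion}
f=\sum_{a\text{ low}}c_aQ^a+\sum_{a\in\mathcal H}u_aQ^a+\sum_{k=1}^pu_kP_k ,
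\end{equation}
with $c_a\in\RR$ and $u_a,u_k\in A_\mm$, in which the low monomials that
occur have distinct values, all at least $\nu(f)$.

In particular the $Q_i$ and $P_k$ generate $\mm A_\mm$. So
\[
\Phi=(Q_1,\dots,Q_r,P_1,\dots,P_p)\colon\RR^n\to\RR^{r+p}
\]
is an immersion at the origin. We use coordinates $(X,Y)$ on $\RR^{r+p}$.
Fix an analytic map $\sigma$, defined near $0\in\RR^{r+p}$, and a small
closed ball $B$ around $0\in\RR^n$, such that $\sigma\circ\Phi$ is the
identity on $B$.

Choose pairs $(a_j,b_j)$, $1\le j\le l$, of low exponents with equal
values, such that the $a_j-b_j$ form a basis of $L_N$. Choose
$v_1,\dots,v_l\in\QQ^r$ with $(a_i-b_i)\cdot v_j=\delta_{ij}$. Since
$\nu(Q_1)\neq0$, the first unit vector is not in $L_N$. We may therefore
take the first coordinate of every $v_j$ to be zero. Put
\[
T=\{\tau\in\RR_{>0}^r\mid \tau^{a_j-b_j}=1\text{ for all }j\}.
\]
The formulas $X_i=\tau_i\prod_j\theta_j^{v_{ji}}$ identify $\RR_{>0}^r$
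with the set of $(\tau,\theta)\in T\times\RR_{>0}^l$. This identification
is semialgebraic, $\theta_j=X^{a_j-b_j}$ and $\tau_1=X_1$.

After multiplying $Q_2,\dots,Q_r$ by positive constants we may assume that
each $Q^{a_j-b_j}$ has standard part $1$ at $\alpha$. Apply
\eqref{expansion} to $Q^{a_j}-Q^{b_j}$. Replace $Q$ by $X$, $P$ by $Y$,
and each coefficient $u$ by $u\circ\sigma$. After shrinking $B$, this gives
analytic functions $R_j(X,Y)$ such that $\Phi(B)$ satisfies
\begin{equation}\label{relations}
X^{a_j}-X^{b_j}=R_j(X,Y),\qquad 1\le j\le l .
\end{equation}
Every low monomial in $R_j$ has value greater than $\nu(Q^{b_j})$.

Fix a low exponent $b$ of value $\gamma_{N-1}$. For $0<\eps<1$ let
$\Omega_\eps\subset T\times\RR^p$ be defined by
\[
|Y_k|<\eps\tau^b\quad(1\le k\le p),\qquad\tau^a<\eps\tau^{a'},
\]
where $a'$ runs over the low exponents, and $a$ over the exponents which
are low or in $\mathcal H$ and satisfy $\nu(Q^a)>\nu(Q^{a'})$. In the
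coordinates $(\log\tau,\,Y/\tau^b)$ this set is convex, so it is connected.
On $\Omega_\eps$ we have $\tau_i<\eps$ and $\tau^b\le\tau^{a'}\le1$ for all
low $a'$.

Let $C_\eps$ be the set of interior points $x$ of $B$ such that
$Q(x)\in\RR_{>0}^r$ and the coordinates $(\tau,\theta)$ of $Q(x)$ satisfy
\[
\theta\in(\tfrac12,2)^l,\qquad(\tau,P(x))\in\Omega_\eps .
\]
It is an open semialgebraic subset of $\RR^n$.

\begin{proposition}\label{chart}
With notations as above, the following hold.
\begin{itemize}
\item[1)] $U_N\subset\widetilde C_\eps$ for every $\eps$.
\item[2)] If $g\notin I_N$ and $\eps$ is small enough, then $g$ has on
$C_\eps$ the sign which it has at $\alpha$.
\item[3)] $\ex_N(\alpha)\ge0$.
\item[4)] If $\ex_N(\alpha)=0$ and $\eps$ is small enough, then
$x\mapsto(\tau,P(x))$ is a bijection $C_\eps\to\Omega_\eps$. Its inverse
$\Psi$ is analytic and semialgebraic.
\end{itemize}
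\end{proposition}

\begin{proof}
At a point of $U_N$ each $\theta_j$ has standard part $1$, by Lemma
\ref{cell}. So $\tau^a/Q^a$ has standard part $1$ for every $a$, and the
same lemma gives the inequalities defining $C_\eps$. This proves 1). In
particular $C_\eps$ is not empty.

For a fixed $a$ and $\theta\in[\frac12,2]^l$, the ratio $X^a/\tau^a$ lies
between two positive constants. Thus $\Phi=O(\eps)$ on $C_\eps$, and
$C_\eps$ shrinks to the origin with $\eps$. By \eqref{expansion} we have
$g=c_aQ^a(1+O(\eps))$ on $C_\eps$, where $c_aQ^a$ is the term of least
value. This proves 2).

Let $(\tau,Y)\in\Omega_\eps$ and $\theta\in[\frac12,2]^l$. The equations
\eqref{relations} read
\begin{equation}\label{fixed}
\theta_j=1+R_j(X,Y)/X^{b_j},\qquad1\le j\le l .
\end{equation}
Each term of $R_j/X^{b_j}$ is an analytic function of $(X,Y)$ multiplied
by $X^a/X^{b_j}$ or by $Y_k/X^{b_j}$, and these ratios are $O(\eps)$. Hence
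$R_j/X^{b_j}$ and its derivatives with respect to $\theta$ are $O(\eps)$,
uniformly on $\Omega_\eps$. For small $\eps$ the right side of
\eqref{fixed} is therefore a contraction of $[\frac12,2]^l$. It has a
unique fixed point $\theta(\tau,Y)=1+O(\eps)$, which is analytic in
$(\tau,Y)$ by the implicit function theorem.

The graph of this function is a connected manifold
$\mathcal M\subset\RR^{r+p}$ of dimension $\rho+p$. We have
\begin{equation}\label{image}
\Phi(C_\eps)=\Phi(B)\cap\mathcal M .
\end{equation}
Indeed, the left side satisfies \eqref{fixed}, so it lies in $\mathcal M$
by uniqueness. Conversely, if $x\in B$ and $\Phi(x)\in\mathcal M$, then
$x=\sigma(\Phi(x))=O(\eps)$ is an interior point of $B$, and it satisfies
the other conditions defining $C_\eps$.

Thus $\Phi$ maps a nonempty open subset of $\RR^n$ injectively into
$\mathcal M$. This gives $n\le\rho+p$, which is 3). If $n=\rho+p$, then
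$\Phi(C_\eps)$ is open in $\mathcal M$ by invariance of domain. It is
closed in $\mathcal M$ by \eqref{image}, since $B$ is compact. Hence
$\Phi(C_\eps)=\mathcal M$. The map $\Psi$ is the parametrization of
$\mathcal M$ followed by $\sigma$, so it is analytic. It is semialgebraic
because its inverse is.
\end{proof}

\begin{theorem}\label{zero}
If $\ex_N(\alpha)=0$, then $(C_N)$ holds.
\end{theorem}

\begin{proof}
Let $g_1,\dots,g_s\notin I_N$. For small $\eps$ the set $C_\eps$ is
connected and no $g_i$ vanishes on it. Then $\widetilde C_\eps$ is
connected \cite[Section 7.5]{BCR}, avoids $\{g_1\cdots g_s=0\}$, and
contains $U_N$.
\end{proof}

\begin{corollary}\label{ci}
Suppose that $J_N$ is generated by binomials $X^a-X^b$ whose vectors $a-b$
are linearly independent. Then $\ex_N(\alpha)=0$ and $(C_N)$ holds. This
is so for every $N$ in each of the following cases.
\begin{itemize}
\item[a)] The semigroup of finite values of $\nu$ on $A$ is finitely
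generated, and its semigroup algebra is a complete intersection.
\item[b)] On its minimal generators, finite or infinite in number, this
semigroup algebra is defined by relations
$X_i^{n_i}=\prod_{k<i}X_k^{a_{ik}}$, at most one for each $i$.
\end{itemize}
\end{corollary}

\begin{proof}
The vectors $a-b$ lie in $L_N$, so $k_N\le\dim L_N$. Propositions
\ref{count} and \ref{chart} give $\ex_N(\alpha)=0$.

In case a) the ideal of relations has a binomial generating set with as
many members as the rank of the lattice of relations. Their vectors span
this lattice, so they are independent. In case b) the vectors are
independent because they are triangular. In both cases the defining
binomials of degree less than $\gamma_N$ involve only $X_1,\dots,X_{r_N}$
and generate $J_N$.
\end{proof}

We will need one more estimate on the chart.

\begin{lemma}\label{derivative}
Suppose that $\ex_N(\alpha)=0$ and $p\ge1$. If $f\in I_N$, then
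$\partial(f\circ\Psi)/\partial Y_1$ is bounded on $\Omega_\eps$ for small
$\eps$.
\end{lemma}

\begin{proof}
Write $D$ for differentiation with respect to $Y_1$ on $\Omega_\eps$. The
partial derivative of $R_j$ with respect to $Y_1$ is bounded, and
$\tau^{b_j}\ge\tau^b$. Differentiating \eqref{fixed} therefore gives
$D\theta=O(1/\tau^b)$. It follows that $DX^a=O(\tau^a/\tau^b)$ for every
$a$, and that $D(u\circ\Psi)=O(1/\tau^b)$ for every $u\in A_\mm$.

The expansion \eqref{expansion} of $f$ has no low terms. Its other terms
are $u_aX^a$ with $\tau^a\le\tau^b$, and $u_kY_k$ with $|Y_k|\le\tau^b$.
Each of these has bounded derivative.
\end{proof}

\section{Three variables}

In this section $n=3$, and we prove the following theorem.

\begin{theorem}\label{three}
Let $1\le m\le N$. If $\ex_m(\alpha)=0$ and $I_N\not\subset M_m$, then
$(C_N)$ holds.
\end{theorem}

If $m=N$ this follows from Theorem \ref{zero}. Since $J_2=0$ and
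$M_2\subset M_1$, the case $m=1<N$ reduces to $m=2$. So we assume
$m\ge2$. After permuting the variables and changing a sign we may take
$Q_1=f_1=x_1$.

Let $K$ be the real closed field of algebraic Puiseux series in $t$ over
$\RR$, with $t>0$. Let $\mathcal U_i$ be the set of $\xi\in K^3$ such that
$x_1(\xi)=t$ and every $f\notin I_i$ has the same sign at $\xi$ as at
$\alpha$. Lemma \ref{cell} applies to these points. Put
\[
\ell_i=\dim_\RR A/(I_i+x_1A).
\]

\begin{lemma}\label{twopoints}
Let $h,h'\in A$ and let $d=\dim_\RR\RR[[x_1,x_2,x_3]]/(x_1,h,h')$ be finite.
If $i\ge1$ and $h,h'$ vanish at two distinct points of $\mathcal U_i$, then
$d\ge2\ell_i$.
\end{lemma}

\begin{proof}
The ring $\RR[[x_1,x_2,x_3]]/(h,h')$ is generated by $d$ elements as a
module over $\RR[[x_1]]$. So the equations $h=h'=0$, $x_1=t$ have at most
$d$ solutions in complex Puiseux series of positive order.

Let $\xi\in\mathcal U_i$ be a solution, and let $q$ be minimal such that
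its coordinates lie in $\RR[[t^{1/q}]]$. The substitutions
$t^{1/q}\mapsto\zeta t^{1/q}$ with $\zeta^q=1$ give $q$ distinct conjugate
solutions. For $j<i$ let $o_j$ be the order in $t$ of $f_j(\xi)$. By Lemma
\ref{cell}, a polynomial has order $o_j$ at $\xi$ if and only if it lies in
$I_j\setminus I_{j+1}$. If $o_j=o_{j'}+k$ with $k$ a positive integer, we
may therefore replace $f_j$ by $x_1^kf_{j'}$ in the basis
$f_0,\dots,f_{i-1}$ of $A/I_i$. Hence $\ell_i$ is at most the number of
classes of the $o_j$ in $\frac1q\ZZ/\ZZ$. In particular $\ell_i\le q$.

If the two given points are not conjugate, each has at least $\ell_i$
conjugates, and $d\ge2\ell_i$. Suppose that the second is obtained from
$\xi$ by some $\zeta\neq1$. This substitution multiplies the leading
coefficient of $f_j(\xi)$ by $\zeta^{qo_j}$. Since $f_j$ is positive at
both points, $\zeta^{qo_j}=1$. So the classes of the $o_j$ lie in a proper
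subgroup of $\frac1q\ZZ/\ZZ$, and $d\ge q\ge2\ell_i$.
\end{proof}

The opposite bound is the strict form of Lech's inequality \cite{Lech} in
dimension two.

\begin{lemma}\label{lech}
Let $i\ge1$ and let $h_0,\dots,h_s$ generate $I_i$. For a Zariski dense
open set of pairs $(h,h')$ of real linear combinations of the $h_\lambda$,
\[
\dim_\RR\RR[[x_1,x_2,x_3]]/(x_1,h,h')<2\ell_i .
\]
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the image of $I_i$ in $\RR[[x_2,x_3]]$. It has
colength $\ell_i$. A general pair generates a reduction of $\mathfrak a$
\cite[Section 8.6]{HS}, so the dimension in question is the multiplicity
$e(\mathfrak a)$.

Let $\mu_j\ge1$ be the orders of the transforms of the integral closure
$\overline{\mathfrak a}$ at its infinitely near base points, and let $d_j$
be the residue degrees of these points. The Hoskin--Deligne formula
\cite[Section 14.5]{HS} says that $\overline{\mathfrak a}$ has colength
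$\sum d_j\mu_j(\mu_j+1)/2$. Applied to the powers of
$\overline{\mathfrak a}$, it gives $e(\mathfrak a)=\sum d_j\mu_j^2$. Hence
\[
e(\mathfrak a)<\sum d_j\mu_j(\mu_j+1)\le2\ell_i . \qedhere
\]
\end{proof}

Choose $G\in I_N\setminus M_m$. We use the chart of Section \ref{charts} at
the index $m$, with $P_1=G$, and extend it to $K$ by the Tarski--Seidenberg
principle. By Proposition \ref{chart}, $\Psi$ identifies $\mathcal U_m$
with the set of $(\tau,Y)$ which satisfy $\tau_1=t$ and lie in
$\Omega_\eps(K)$ for every real $\eps>0$.

We have $\rho_m+p_m=3$ and $\rho_m,p_m\ge1$. So besides $\tau_1$ and $Y_1$
there is just one coordinate $z$. If $\rho_m=1$, we take $z=Y_2$, and each
$\tau_i$ is a rational power of $t$. If $\rho_m=2$, we take for $z$ one of
the $\tau_k$, chosen so that each $\tau_i$ is a product of rational powers
of $t$ and $z$. The conditions on $z$ then have the form $z\ll t^u$ or
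$t^uz^v\ll1$, and they define a convex subset $Z$ of $K$. We write
$\xi(z,y)$ for the point with coordinates $z$ and $Y_1=y$. Thus
\begin{equation}\label{Um}
\mathcal U_m=\{\xi(z,y)\mid z\in Z,\ y\ll\tau^b\},\qquad G(\xi(z,y))=y .
\end{equation}
By Lemma \ref{derivative}, for each $f\in I_m$ there is a real constant
$\kappa$ such that
\begin{equation}\label{lipschitz}
\Bigl|\frac{\partial}{\partial y}f(\xi(z,y))\Bigr|\le\kappa
\qquad\text{on }\mathcal U_m .
\end{equation}

\begin{lemma}\label{move}
Let $m\le i\le N$ and $\xi=\xi(z,y)\in\mathcal U_i$. If
$y'-y\ll f_{i-1}(\xi)$, then $\xi(z,y')\in\mathcal U_i$.
\end{lemma}

\begin{proof}
The ratio $f_{i-1}(\xi)/\tau^b$ is bounded, so the segment from $y$ to $y'$
stays in $\mathcal U_m$ by \eqref{Um}. Hence the polynomials outside $I_m$
keep their signs. Let $f\in I_m\setminus I_i$. Then $f_{i-1}(\xi)/f(\xi)$
is bounded. By \eqref{lipschitz} and the mean value theorem, the change in
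$f$ along the segment is $\ll|f(\xi)|$. So $f$ keeps its sign as well.
\end{proof}

\begin{proposition}\label{convex}
For $m\le i\le N$ the set $Z_i=\{z\in Z\mid\xi(z,0)\in\mathcal U_i\}$ is
convex.
\end{proposition}

\begin{proof}
We use induction on $i$, starting from $Z_m=Z$. Suppose that $i<N$ and that
$Z_i$ is convex. Let $h_0=f_i$, and let $h_1,\dots,h_s$ be generators of
$I_{i+1}$ which include $G$ and the $x_k^{i+1}$. Then $h_0,\dots,h_s$
generate $I_i$. Fix a constant $\kappa$ for which \eqref{lipschitz} holds
for all the $h_\lambda$.

For $z\in Z_i$ put $H(z)=\max_\lambda|h_\lambda(\xi(z,0))|$. Then
\[
0<H(z)\ll f_{i-1}(\xi(z,0)).
\]
Let $\pi(z)\in\RR^{s+1}$ be the standard part of the vector with entries
$h_\lambda(\xi(z,0))/H(z)$. It has maximum norm $1$. By Lemma \ref{cell},
$z\in Z_{i+1}$ if and only if $\pi(z)=(1,0,\dots,0)$.

Suppose that $z_1<z_2<z_3$, where $z_1,z_3\in Z_{i+1}$ and
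$z_2\notin Z_{i+1}$. Then $[z_1,z_3]\subset Z_i$, and $\pi(z_2)$ is not a
positive multiple of $\pi(z_1)=\pi(z_3)$. So there is $c^0\in\RR^{s+1}$
with
\[
c^0\cdot\pi(z_1)>0>c^0\cdot\pi(z_2).
\]
For real vectors $(c,c')$ close to $(c^0,0)$ put
\[
h=\sum c_\lambda h_\lambda,\qquad h'=G+\sum c'_\lambda h_\lambda ,
\]
and write $|c|$ for $\sum|c_\lambda|$.

Let $z\in[z_1,z_3]$. On the interval $|y|\le H(z)$ the function
$h'(\xi(z,y))$ has derivative at least $1-\kappa|c'|\ge\frac12$. Its value
at $y=0$ has absolute value at most $|c'|H(z)$. So it has a unique zero
$y(z)$ in this interval, and $|y(z)|\le2|c'|H(z)$. The function $y(z)$ is
semialgebraic over $K$, and it is continuous by the implicit function
theorem. By Lemma \ref{move} the points $\xi(z,y(z))$ lie in
$\mathcal U_i$. Moreover
\[
|h(\xi(z,y(z)))-h(\xi(z,0))|\le2\kappa|c||c'|H(z).
\]
Hence, for $(c,c')$ close enough to $(c^0,0)$, the function
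$h(\xi(z,y(z)))$ is positive at $z_1$ and $z_3$ and negative at $z_2$. By
the intermediate value theorem, $h$ and $h'$ have two distinct common zeros
in $\mathcal U_i$.

Since $G$ is one of the $h_\lambda$, the coefficients of these pairs
$(h,h')$ fill a nonempty open subset of $\RR^{2s+2}$. One of the pairs
therefore satisfies the inequality of Lemma \ref{lech}. This contradicts
Lemma \ref{twopoints}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $\xi(z,y)\in\mathcal U_N$. Since $G\in I_N$, we have $y\ll f_{N-1}$ at
this point. By Lemma \ref{move} we can move $y$ to $0$ inside
$\mathcal U_N$. Together with Proposition \ref{convex}, this shows that any
two points of $\mathcal U_N$ are joined by a semialgebraic path over $K$
which stays in $\mathcal U_N$.

Let $g_1,\dots,g_s\notin I_N$ and let
$W=\RR^3\setminus\{g_1\cdots g_s=0\}$. Then $\mathcal U_N\subset W(K)$. The
semialgebraically connected components of $W(K)$ are the sets $S(K)$, where
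$S$ runs over the components of $W$ \cite[Section 5.3]{BCR}. So at most one
of them meets $\mathcal U_N$. It remains to show that $S(K)$ meets
$\mathcal U_N$ whenever $\widetilde S$ meets $U_N$.

Take generators $h_\lambda$ of $I_N$ as in Lemma \ref{cell}. On
$S\cap\{f_1>0,\dots,f_{N-1}>0\}$ consider the map
\[
w=\Bigl(\frac{f_1}{f_0},\dots,\frac{f_{N-1}}{f_{N-2}},\
\Bigl(\frac{h_\lambda}{f_{N-1}}\Bigr)_\lambda\Bigr).
\]
At a point of $\widetilde S\cap U_N$ all coordinates of $(x,w)$ are
infinitesimal. So the origin lies in the closure of the graph of $w$. The
curve selection lemma gives a semialgebraic arc in this graph which tends
to the origin. Along the arc $x_1=f_1$ is positive, so near the origin we
may parametrize it by $x_1=t$. Its germ is a point of $S(K)$, and this
point lies in $\mathcal U_N$ by Lemma \ref{cell}.
\end{proof}

\begin{example}
Suppose that $x_1,x_2,x_3$ have values $3,4,5$, that $N\ge7$, and that
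$G=x_1x_3-x_2^2$ lies in $I_N$. Then $\gamma_7=9$ and $J_7$ is generated by
$X_1X_3-X_2^2$, so $\ex_7(\alpha)=0$. The ideal $M_7$ is generated by the
monomials of value at least $9$, so it does not contain $G$. Theorem
\ref{three} gives $(C_N)$, whatever the remaining approximate roots and
their relations may be.
\end{example}

\begin{remark}\label{remaining}
By \cite{LSS}, a pair in three variables at which the local
Pierce--Birkhoff conjecture fails has a separating ideal of height three.
After a translation this ideal is some $I_N$. Theorems \ref{zero} and
\ref{three} show that $\ex_N(\alpha)>0$, and that $I_N\subset M_m$ for every
$m\le N$ with $\ex_m(\alpha)=0$. We do not know whether the conjecture
holds for the pairs satisfying these two conditions.
\end{remark}

\section{Failure in excess one}

\begin{theorem}\label{one}
For $n=12$ there are $\alpha$ and $N$ such that $\ex_N(\alpha)=1$ and
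$(C_N)$ fails.
\end{theorem}

\begin{proof}
We call the variables $x_i,y_i$ for $i=1,2,3$ and $a_j,b_j,c_j$ for
$j=1,2$. Put $a=a_1a_2$, $b=b_1b_2$, $c=c_1c_2$ and
\[
D_1=x_1y_2-x_2y_1,\quad D_2=x_2y_3-x_3y_2,\quad D_3=x_1y_3-x_3y_1 .
\]
These satisfy $y_3D_1+y_1D_2=y_2D_3$. Let $S$ be the set on which all of
\begin{equation}\label{walls}
\begin{gathered}
y_i,\quad a_j,\quad b_j,\quad c_j,\quad y_2^2-y_1y_3,\quad c_j^2-a_jb_j,\\
a-D_1,\quad b-D_2,\quad D_3-2c
\end{gathered}
\end{equation}
are positive. On $S$ we have
\[
y_3a+y_1b>2y_2c,\qquad(y_3a)(y_1b)<(y_2c)^2 .
\]
Hence $y_3a-y_1b$ does not vanish on $S$. We will construct two points
$\alpha^\pm\in\widetilde S$ at which it has opposite signs.

\emph{The weights.} Consider the six Laurent monomials
\[
r_1=\frac{x_1y_2}{x_2y_1},\quad r_2=\frac{x_2y_3}{x_3y_2},\quad
s_0=\frac{y_1y_3}{y_2^2},\quad s_j=\frac{a_jb_j}{c_j^2},\quad
u=\frac{y_3a}{y_2c}.
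\]
Their exponent vectors are independent. Let $\Lambda$ be their rational
span. Put $u'=y_1b/(y_2c)$, so that $uu'=s_0s_1s_2$.

The weight which is $0.9$ on the $x_i$ and $1$ on the other variables
vanishes on $\Lambda$. Choose a real weight $w$ very close to it, such that
the rational vectors annihilated by $w$ are exactly those of $\Lambda$.
Choose weights $v^\pm$ with
\begin{gather*}
v^\pm(r_1)=v^\pm(r_2)=0,\qquad v^+(u)=v^-(u')=0,\\
v^\pm(s_0)=1,\qquad v^\pm(s_1)=\sqrt2,\qquad v^\pm(s_2)=\sqrt3 .
\end{gather*}
Put $w^\pm=w+\eta v^\pm$ with $\eta>0$ very small. For both weights, the
monomials of degree at most $2$ are lighter than all monomials of higher
degree, and the variables are lighter than the quadratic monomials.

We claim that $w^+$ and $w^-$ order the monomials of degree at most $2$ in
the same way, and that the only ties are between $x_iy_k$ and $x_ky_i$. As
$\eta$ is small, it is enough to consider two distinct monomials of equal
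$w$-weight. The exponent of their quotient lies in $\Lambda$.

Divide the variables into three blocks: all the $x_i$ and $y_i$; then
$a_1,b_1,c_1$; then $a_2,b_2,c_2$. A vector of $\Lambda$ has coordinate sum
zero in each block. If its coefficient on $u$ is not zero, then it is
nonzero in each block. For the first block one sees this by putting
$x_i=y_i$, which sends $r_1$ and $r_2$ to $1$. The numerator of the quotient
would then have degree at least $3$. So the coefficient on $u$ is zero, and
$v^+$ and $v^-$ agree on the quotient.

Since $1,\sqrt2,\sqrt3$ are rationally independent, this common value
vanishes only when the exponent is a combination of those of $r_1$ and
$r_2$. The quotient is then $\prod(x_i/y_i)^{n_i}$ with $\sum n_i=0$. In
degree at most $2$ this forces the two monomials to be $x_iy_k$ and
$x_ky_i$. The claim is proved.

\emph{The points.} We define $\alpha^\pm$ by series in a positive
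infinitesimal $t$ with real exponents. Send each variable other than
$x_1,x_3,c_2$ to $t$ raised to its $w^\pm$-weight, and put
\[
x_1=\frac{x_2y_1+a/2}{y_2},\qquad x_3=\frac{x_2y_3-b/2}{y_2},\qquad
c_2=\frac{y_3a+y_1b}{6y_2c_1}.
\]
Then at both points the polynomials
\[
F_1=D_1-\frac a2,\qquad F_2=D_2-\frac b2,\qquad F_3=D_3-3c
\]
vanish. The $x_iy_k$ have weight close to $1.9$, while $a$ and $b$ have
weight close to $2$. Also one of $w^\pm(u)$, $w^\pm(u')$ is zero and the
other is positive. It follows that all twelve variables are positive at
$\alpha^\pm$ and have order equal to their $w^\pm$-weight.

Since $w^\pm(s_j)>0$ for $j=0,1,2$, both points lie in $\widetilde S$. We
have $y_1b\ll y_3a$ at $\alpha^+$ and $y_3a\ll y_1b$ at $\alpha^-$. So they
lie in different connected components of the complement of the zero set of
the polynomials \eqref{walls}.

\emph{The excess.} Let $I=\mm^3+(F_1,F_2,F_3)$. Modulo $I$ every polynomial
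is a linear combination of the monomials of degree at most $2$ other than
$x_1y_2$, $x_2y_3$ and $x_1y_3$. By the claim, these monomials have distinct
orders, ranked in the same way at both points. The elements of $I$ have
greater order than all of them. Hence $I$ is one of the ideals $I_N$ of
$\alpha=\alpha^+$, and $\alpha^-\in U_N$. None of the polynomials
\eqref{walls} lies in $I$, so $(C_N)$ fails.

The twelve variables form a generating sequence below $\gamma_N$, and the
low monomials are those of degree at most $2$. The claim gives
$\dim L_N=2$. By Lemma \ref{decomposable} we have $M_N=\mm^3$, so $p_N=3$.
Therefore $\ex_N(\alpha)=(12-2)+3-12=1$.
\end{proof}

\end{document}
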